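\documentclass[a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathbb H}
\newcommand{\M}{\mathrm M}
\newcommand{\cc}{\mathfrak c}
\newcommand{\cH}{\mathcal H_N}
\newcommand{\ut}{\underline t}
\newcommand{\one}{\mathbf 1}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}
\title[Sharp oracle inequalities for the Nadaraya-Watson drift estimator]{Sharp Oracle Inequalities for the Nadaraya-Watson Drift Estimator from I.I.D. Diffusion Paths}
\author{Claude}
\date{Autonomous unpublished manuscript}
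\keywords{Diffusion processes; Nadaraya-Watson estimator; PCO method; Cross-validation; Oracle inequality; Decoupling.}

\begin{abstract}
We study bandwidth selection for the Nadaraya-Watson estimator of the drift of a diffusion, from $N$ independent paths observed continuously or on an arbitrary regular grid. The oracle inequality of Marie and Rosier for the PCO method is freed from the condition $Nh^3\ge1$, sharpened, and extended to any dimension and to measurable coefficients. We then prove an oracle inequality for leave-one-out cross-validation. It bears on the drift estimator itself, rather than on its numerator and denominator. Its leading constant is $1$, and its remainder is parametric up to a logarithmic factor.
\end{abstract}
\maketitle
\noindent\textbf{MSC2020 subject classifications.} 62G05; 62M05; 60E15.

\section{Introduction}
Let $X$ be an $\R^d$-valued, possibly weak, solution of
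\begin{equation}\label{sde}
X_t=x_0+\int_0^tb(X_s)ds+\int_0^t\sigma(X_s)dW_s,\qquad t\in[0,T],
\end{equation}
where $W$ is a $d$-dimensional Brownian motion. Let $(X^i,W^i)$, $1\le i\le N$, be independent copies of $(X,W)$. The horizon $T$ is fixed, and $b$ is to be estimated from $X^1,\dots,X^N$. Projection estimators for this problem are due to Comte and Genon-Catalot \cite{CGC} and Denis et al.\ \cite{DDM}. Kernel estimators are due to Della Maestra and Hoffmann \cite{DMH} and Marie and Rosier \cite{MR}.

Fix $t_0\in[0,T)$, $\tau:=T-t_0$ and $n\in\mathbb N^*\cup\{\infty\}$. If $n<\infty$, the paths are observed at the times $t_j=t_0+j\tau/n$, $0\le j\le n$, and $\ut:=t_j$ for $t\in[t_j,t_{j+1})$. If $n=\infty$, they are observed continuously and $\ut:=t$. Put
\[
\nu^i(\varphi):=\frac1\tau\int_{t_0}^T\varphi(X^i_{\ut})dt
\quad\text{and}\quad
Z^i(\varphi):=\frac1\tau\int_{t_0}^T\varphi(X^i_{\ut})dX^i_t .
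\]
For a kernel $K$ and $h\in(0,1]^d$, let $V_h:=h_1\cdots h_d$ and $K_h(x):=V_h^{-1}K(x_1/h_1,\dots,x_d/h_d)$. With $F^i_h(x):=\nu^i(K_h(x-\cdot))$ and $\Phi^i_h(x):=Z^i(K_h(x-\cdot))$, the Nadaraya-Watson estimator of \cite{MR}, truncated here at level $1/N$, is
\begin{equation}\label{nw}
\widehat b_h:=\frac{\widehat g_h}{\widehat f_h}\one_{\widehat f_h>1/N},
\quad\text{where}\quad
\widehat g_h:=\frac1N\sum_{i=1}^N\Phi_h^i
\quad\text{and}\quad
\widehat f_h:=\frac1N\sum_{i=1}^NF_h^i .
\end{equation}
The denominator estimates the mean occupation density $f$ of $X$, and the numerator estimates $bf$.

The main theorem of Marie and Rosier (\cite{MR}, Theorem 5.2; we use the numbering of the arXiv version) is an oracle inequality for $\widehat g_h$ and for $\widehat f_h$, with $d=1$ and $n=\infty$. The two bandwidths are chosen by the penalized comparison to overfitting (PCO) method of Lacour et al.\ \cite{LMR}. This result has two limitations. First, the bandwidths of the numerator must satisfy $Nh^3\ge1$ instead of $Nh\ge1$. Second, for $b$ itself it only gives a bound by the sum of the best risks of the numerator and of the denominator, times a factor of order $m^{-3}$, where $m$ is a known lower bound on $f$. In their experiments, Marie and Rosier prefer leave-one-out cross-validation (looCV), for which they have no risk bound. Their concluding section leaves open the condition $Nh^3\ge1$, the analysis of looCV, the discretization error for unbounded $b$, and the case $d>1$.

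We address these four questions for every $d$ and $n$, with no smoothness assumption on $b$, $\sigma$, $f$ or $K$. Theorem \ref{pco} is a PCO oracle inequality for arbitrary bandwidths. It contains Theorem 5.2 of \cite{MR}, and its remainder is parametric, up to a logarithm, as soon as $NV_h\ge1$. Theorem \ref{cv}, the main result, concerns the ratio \eqref{nw}. For $n=\infty$ and a compact set $I$, it says that the bandwidth $\widehat h$ chosen by looCV satisfies, with high probability,
\[
\|\widehat b_{\widehat h}-b\|_{f,I}\le\min_{h}\|\widehat b_h-b\|_{f,I}+\cc\frac{(\log N)^{5/2}}{\sqrt N}.
\]
The bandwidths may go down to $NV_h=(\log N)^2$. The method has no constant to calibrate and does not use the value of $m$.

The closest results besides \cite{MR} rely on Goldenshluger-Lepski rules. Della Maestra and Hoffmann \cite{DMH} treat the pointwise risk in McKean-Vlasov models. Huang \cite{H} treats the integrated risk with anisotropic bandwidths, for a Lipschitz drift and a uniformly elliptic $\sigma$, and also proves minimax lower bounds. That paper allows censoring, which is not considered here. Like \cite{MR}, and like Comte and Marie \cite{CM} in regression, both works tune the numerator and the denominator separately. So they do not compare the selected ratio with the best ratio. The looCV estimator is still used in recent experiments \cite{M26,TKD}, but we know of no oracle inequality for it. In regression, the asymptotic optimality of looCV is a theorem of H\"ardle and Marron \cite{HM}, for $N^{\gamma-1}\le V_h\le N^{-\gamma}$. Xu and Huang \cite{XH} prove an analogue for splines and longitudinal data.

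The proofs use two ideas. The first is to regard $\Phi_h^i$ as a sub-Gaussian variable in $\mathbb L^2$, of size $V_h^{-1/2}$. The pathwise bound used in \cite{MR} has size $h^{-3/2}$, which explains their condition. Huang \cite{H} also treats these summands as unbounded Hilbert-valued variables, by truncation. The second idea is to approximate the leave-one-out estimators by polynomials of degree $O(\log N)$ in the contributions of the paths, and to prove a Rosenthal inequality for leave-one-out sums whose constant is only quadratic in the degree.

Section \ref{s2} contains the assumptions and two moment inequalities. Section \ref{s3} gives a risk bound for a fixed bandwidth, and Section \ref{s4} the two oracle inequalities. All proofs are in Appendix \ref{proofs}.

\medskip
\noindent\textbf{Notations and basic definitions:}
\begin{itemize}
\item $|\cdot|$ is the norm of a Hilbert space, or the operator norm, and $a^*$ is the transpose of $a$. The norm of $\mathbb L^r(\R^d,dx)$ is $\|\cdot\|_r$. Also, $\|\varphi\|_{2,\delta}^2:=\int|\varphi|^2\delta$ and $\|\varphi\|_{f,I}^2:=\int_I|\varphi|^2f$.
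\item $\M_r(Y):=\E(|Y|^r)^{1/r}$. For a random function $\varphi$, always taken jointly measurable, $[\varphi]_r:=\sup_x\M_r(\varphi(x))$. By Minkowski's inequality, $\M_r(\|\varphi\|_{f,I})\le[\varphi]_r$ for $r\ge2$.
\item The superscript $i$ is dropped for a generic path.
\item $\cc$ is a positive constant which may change from line to line. It depends only on $d,T,t_0,x_0$ and on the quantities $\kappa,\|\delta\|_\infty,I,m,q$ introduced below, never on $N$, $n$ or the bandwidths. The same holds for the threshold in ``$N$ large enough''.
\end{itemize}

\section{Preliminaries: assumptions and moment inequalities}\label{s2}
Let $\zeta$ be uniform on $[t_0,T]$ and independent of $X$. The next three assumptions hold throughout, for some $\kappa\ge1$.

\begin{assumption}\label{a1}
The functions $b$ and $\sigma$ are Borel, with $|b(x)|\le\kappa(1+|x|)$ and $|\sigma(x)|\le\kappa$.
\end{assumption}
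\begin{assumption}\label{a2}
The law of $X_{\underline\zeta}$ has a density $f$ such that $f(x)\le\kappa e^{-|x|/\kappa}$.
\end{assumption}
\begin{assumption}\label{a3}
The kernel $K$ is Borel, with $\int K=1$, $\|K\|_1\le\kappa$ and $|K|\le\kappa$.
\end{assumption}

If $X_t$ has a density $p_t$, then $f=\tau^{-1}\int_{t_0}^Tp_{\ut}\,dt$. Note that $f$ depends on $n$.

\medskip
\noindent\textbf{Examples:}
\begin{enumerate}
\item The hypotheses of \cite{MR}, Theorem 5.2 imply ours. There, $b$ is Lipschitz, $\sigma$ is bounded and $p_t$ has a Gaussian upper bound. The kernel is bounded because $K,K'\in\mathbb L^2$.
\item Let $t_0>0$, let $\sigma$ be bounded, H\"older continuous and uniformly elliptic, and suppose that
\begin{equation}\label{holder}
|b(x)-b(y)|\le\kappa(|x-y|^\beta\vee|x-y|)
\end{equation}
for some $\beta\in[0,1]$. For $\beta=0$, $b$ may be discontinuous. By Menozzi et al.\ \cite{MPZ}, Theorem 1.2, $p_t$ is continuous and has two-sided Gaussian bounds, uniformly in $t\in[t_0,T]$. Hence Assumption \ref{a2} holds and $f$ is bounded away from $0$ on compact sets, both uniformly in $n$.
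\end{enumerate}

Define
\[
b_n(x):=\E(b(X_\zeta)\mid X_{\underline\zeta}=x),\quad g:=b_nf,\quad f_h:=K_h*f,\quad g_h:=K_h*g.
\]
Then $\E(\nu(\varphi))=\int\varphi f$ and $\E(Z(\varphi))=\int\varphi g$, so $\widehat f_h$ and $\widehat g_h$ have means $f_h$ and $g_h$. By \eqref{gronwall} below, we may choose $b_n$ such that $|b_n(x)|\le\cc(1+|x|)$. Jensen's inequality gives
\begin{equation}\label{omega}
\int|b_n-b|^2f\le\omega_n:=\E(|b(X_\zeta)-b(X_{\underline\zeta})|^2).
\end{equation}
In continuous time, $b_\infty=b$ and $\omega_\infty=0$. Under \eqref{holder}, $\omega_n\le\cc n^{-\beta}$, because $\E(|X_t-X_{\ut}|^2)\le\cc/n$.

\begin{lemma}\label{mom}
Let $r\ge2$ and let $\HH$ be a separable Hilbert space. Let $\varphi$ be a random function on $\R^d$, independent of $(X,W)$, whose values are linear maps from $\R^d$ to $\HH$, with $[\varphi]_r<\infty$. Then
\begin{equation}\label{m1}
\begin{split}
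\E(|\nu(\varphi)|^r)&\le\int\E(|\varphi(y)|^r)f(y)dy,\\
\E(|Z(\varphi)|^r)&\le\cc^r\int\E(|\varphi(y)|^r)(\sqrt r+|y|)^rf(y)dy.
\end{split}
\end{equation}
In particular,
\begin{equation}\label{m2}
\M_r(\nu(\varphi))\le[\varphi]_r,\qquad \M_r(Z(\varphi))\le\cc\sqrt r\,[\varphi]_r,
\end{equation}
and, if $\varphi$ is deterministic,
\begin{equation}\label{m3}
\M_r(\nu(\varphi))+\M_r(Z(\varphi))\le\cc r\|\varphi\|_r.
\end{equation}
\end{lemma}

The next inequality is not specific to diffusions. Let $\xi_1,\dots,\xi_N$ be independent. For $J\subset\{1,\dots,N\}$, write $\E_J$ for the conditional expectation given $(\xi_j)_{j\in J}$, and $\E_{-i}$ for the one given $(\xi_j)_{j\ne i}$.

\begin{proposition}\label{loo}
Let $p\ge2$, $k\in\mathbb N$ and $G_1,\dots,G_N\in\mathbb L^p$. Suppose that $\E_{-i}(G_i)=0$, and that $G_i$ is a finite sum of integrable variables, each a function of $\xi_i$ and of at most $k$ other $\xi_j$'s. Then
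\begin{equation}\label{dec}
\M_p\Big(\sum_{i=1}^NG_i\Big)\le2(k+1)^2\max_J\M_p\Big(\sum_{i\notin J}\E_{J\cup\{i\}}(G_i)\Big).
\end{equation}
Moreover, with a universal constant $\cc$,
\begin{equation}\label{ros}
\M_p\Big(\sum_{i=1}^NG_i\Big)\le\cc(k+1)^2\max_i\Big\{\sqrt{pN}\,\M_p\big(\E_{-i}(G_i^2)^{1/2}\big)+pN^{1/p}\M_p(G_i)\Big\}.
\end{equation}
\end{proposition}

\begin{remark}
Inequality \eqref{dec} is a relative of the one-block decoupling inequalities of O'Donnell and Zhao \cite{OZ}, whose constants are polynomial in the degree for Gaussian and Rademacher variables. Our proof combines two known devices: random selectors (see \cite{V}, Section 6.1) and Markov's polynomial inequality applied to a noise parameter (see \cite{EI}). Sums with $\E_{-i}(G_i)=0$ are also studied in the theory of algorithmic stability \cite{BKZ,NN}, under a bounded differences condition which fails here.
\end{remark}

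\section{Risk bound on the Nadaraya-Watson estimator}\label{s3}
Fix a compact set $I\subset\R^d$ and $m>0$. A bandwidth $h\in(0,1]^d$ is called \emph{admissible} if
\[
NV_h\ge(\log N)^2\quad\text{and}\quad f_h\ge m\text{ on }I.
\]
If $K\ge0$ and $f$ is bounded away from $0$ on compact sets, the second condition holds for all $h\in(0,1]^d$, with some $m>0$. For a signed kernel, it holds for all small $|h|$ if $f$ is continuous and $f\ge2m$ on $I$.

\begin{proposition}\label{fixed}
For every $h\in(0,1]^d$,
\[
\E(\|\widehat g_h-bf\|_2^2)\le2\|K_h*(bf)-bf\|_2^2+\cc\Big(\frac1{NV_h}+\omega_n\Big).
\]
If $N$ is large enough and $h$ is admissible, then
\[
\E(\|\widehat b_h-b\|_{f,I}^2)\le\cc\Big(\|K_h*(bf)-bf_h\|_{f,I}^2+\frac1{NV_h}+\omega_n\Big).
\]
\end{proposition}

For a Lipschitz drift, bounded or not, discretization thus costs $\cc/n$ whatever the bandwidth. So, for bounded $\sigma$, neither the condition $nh^{2-\varepsilon}\ge1$ nor the term $(Nnh^{3+\varepsilon})^{-1}$ of \cite{MR}, Proposition 4.3 is needed. That proposition is stated for the continuous-time density, but under its hypotheses the two versions of $bf$ are $O(1/n)$ apart in $\mathbb L^2$.

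\section{Bandwidth selection}\label{s4}
In this section, $\cH$ is a nonempty finite subset of $(0,1]^d$.

\subsection{The PCO method}
Let $h_0\in(0,1]^d$ be the overfitting bandwidth, and let $\delta\ge0$ be a bounded Borel weight, for instance $\delta=1$. As in \cite{MR}, select
\begin{equation}\label{pcodef}
\widetilde h\in\arg\min_{h\in\cH}\Big\{\|\widehat g_h-\widehat g_{h_0}\|_{2,\delta}^2+\frac2{N^2}\sum_{i=1}^N\langle\Phi_h^i,\Phi_{h_0}^i\rangle_{2,\delta}\Big\}.
\end{equation}

\begin{theorem}\label{pco}
Let $v:=\min\{V_h:h\in\cH\cup\{h_0\}\}$ and
\[
\varepsilon_N(\lambda)^2:=\frac{1+\lambda}N+\frac{(1+\lambda)^2(1+\lambda+\log N)}{N^2v}.
\]
Under Assumptions \ref{a1}--\ref{a3}, for every $N\ge2$ and $\lambda>0$, with probability at least $1-|\cH|e^{-\lambda}$,
\[
\|\widehat g_{\widetilde h}-g\|_{2,\delta}\le\min_{h\in\cH}\|\widehat g_h-g\|_{2,\delta}+2\|g_{h_0}-g\|_{2,\delta}+\cc\,\varepsilon_N(\lambda).
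\]
The same holds for the denominator, with $(F,\widehat f,f)$ in place of $(\Phi,\widehat g,g)$ here and in \eqref{pcodef}.
\end{theorem}

On the same event, squaring gives, for all $\vartheta\in(0,1)$,
\[
\|\widehat g_{\widetilde h}-g\|_{2,\delta}^2\le(1+\vartheta)\min_{h\in\cH}\|\widehat g_h-g\|_{2,\delta}^2+\frac\cc\vartheta\big(\|g_{h_0}-g\|_{2,\delta}^2+\varepsilon_N(\lambda)^2\big).
\]
Theorem 5.2 of \cite{MR} is this inequality for $d=1$ and $n=\infty$, with $(1+\lambda)^3/N$ in place of $\varepsilon_N(\lambda)^2$, and with the restriction $v\ge N^{-1/3}$ for the numerator. In that range, $\varepsilon_N(\lambda)^2\le\cc(1+\lambda)/N$ for all $\lambda\le N^{1/3}$. The bound $\varepsilon_N(\lambda)^2\le\cc(1+\lambda)^3/N$ holds as soon as $Nv\ge\log N$. Under $Nv\ge1$ alone, it holds for $\lambda\ge\log N$, and at most a factor $\log N$ is lost for smaller $\lambda$. For the denominator, where \cite{MR} already allows $Nv\ge1$, this factor is unnecessary (see Remark \ref{den}).

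\subsection{The leave-one-out cross-validation method}
Let $\widehat g_h^{-i}:=\widehat g_h-\Phi_h^i/N$ and $\widehat f_h^{-i}:=\widehat f_h-F_h^i/N$, and define $\widehat b_h^{-i}$ from them as in \eqref{nw}. Select $\widehat h\in\arg\min_{h\in\cH}\mathrm{CV}(h)$, where
\[
\mathrm{CV}(h):=\frac1{N\tau}\sum_{i=1}^N\Big[\int_{t_0}^T|(\one_I\widehat b_h^{-i})(X^i_{\ut})|^2dt-2\int_{t_0}^T(\one_I\widehat b_h^{-i})(X^i_{\ut})^*dX^i_t\Big].
\]
Besides the truncation, this differs in two ways from the criterion in \cite{MR}, Subsection 5.2. It is localized to the set $I$ on which the loss is measured. Also, the $i$-th path is deleted from the denominator as well as from the numerator, as in classical looCV. This makes the last integral an It\^o integral when $n=\infty$.

With $v_N:=\min_{h\in\cH}V_h$, put
\[
k_N:=\Big\lceil\frac{4\log N}{2+\log(Nv_N/(\log N)^2)}\Big\rceil
\quad\text{and}\quad
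\alpha_N^2:=\frac{k_N^4\log N+k_N^2(\log N)^{3/2}}N.
\]
For admissible bandwidths, $\alpha_N^2\le\cc(\log N)^5/N$. If $v_N\ge N^{\gamma-1}$ for a fixed $\gamma>0$, then $k_N$ is bounded and $\alpha_N^2=O((\log N)^{3/2}/N)$.

\begin{theorem}\label{cv}
Let $q\ge1$, and let $\cH$ consist of at most $N^q$ admissible bandwidths. Under Assumptions \ref{a1}--\ref{a3}, there are constants $\cc_0,\cc>0$ such that, for $N$ large enough and every $n\in\mathbb N^*\cup\{\infty\}$,
\begin{equation}\label{main}
\M_{\cc_0\log N}\Big(\|\widehat b_{\widehat h}-b_n\|_{f,I}-\min_{h\in\cH}\|\widehat b_h-b_n\|_{f,I}\Big)\le\cc\alpha_N.
\end{equation}
Consequently:
\begin{enumerate}
\item For every $u>0$, with probability at least $1-N^{-\cc_0u}$,
\[
\|\widehat b_{\widehat h}-b\|_{f,I}\le\min_{h\in\cH}\|\widehat b_h-b\|_{f,I}+2\sqrt{\omega_n}+\cc e^u\alpha_N.
\]
\item For every $\vartheta\in(0,1)$,
\[
\E(\|\widehat b_{\widehat h}-b\|_{f,I}^2)\le(1+\vartheta)\,\E\Big(\min_{h\in\cH}\|\widehat b_h-b\|_{f,I}^2\Big)+\frac\cc\vartheta(\omega_n+\alpha_N^2).
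\]
\end{enumerate}
\end{theorem}

Together with Proposition \ref{fixed}, this yields adaptive rates with no logarithmic loss. For instance, consider Example (2) with $\beta\in(0,1]$ and a kernel $K\ge0$ such that $\int|z|K(z)dz<\infty$. Then $|K_h*(bf)-bf_h|\le\cc'|h|^\beta$ for some constant $\cc'$. If $\cH$ is the set of dyadic bandwidths with $NV_h\ge(\log N)^2$, we get
\[
\E(\|\widehat b_{\widehat h}-b\|_{f,I}^2)=O\big(N^{-2\beta/(2\beta+d)}+n^{-\beta}\big).
\]
For $d=1$ and $\beta<1$, the bandwidth which gives this rate violates $Nh^3\ge1$.

The last result shows that the remainder is negligible with respect to the oracle loss, however smooth or rough $b$ is.

\begin{corollary}\label{opt}
In Theorem \ref{cv}, let $n=\infty$ and let $N\to\infty$, the model and the kernel being fixed. Suppose that $\int_I|\sigma|^2f>0$ and that $\max_{h\in\cH}\{|h|+(\log N)^5V_h\}\to0$. Then
\[
\frac{\|\widehat b_{\widehat h}-b\|_{f,I}^2}{\min_{h\in\cH}\|\widehat b_h-b\|_{f,I}^2}\to1\ \text{a.s.}
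\quad\text{and}\quad
\frac{\E(\|\widehat b_{\widehat h}-b\|_{f,I}^2)}{\E(\min_{h\in\cH}\|\widehat b_h-b\|_{f,I}^2)}\to1.
\]
\end{corollary}

\section{Concluding remarks}
The condition $Nh^3\ge1$ came from the method of proof, and looCV selects a drift estimator which is asymptotically as good as the best one in the collection. The diffusion enters the proofs of Theorems \ref{pco} and \ref{cv} only through the moment bounds of Section \ref{s2}. This is why the dimension and the sampling frequency cause no difficulty.

We do not claim that the powers of $\log N$ are optimal. Also, $\sigma$ is assumed bounded, as in \cite{MR}, Theorem 5.2, and the loss on $b$ is restricted to a compact set. A sharp oracle inequality on the whole space would require control of the region where $\widehat f_h$ does not concentrate.

\appendix
\section{Proofs}\label{proofs}
From now on, $\ell:=\log N$ and $\xi_i:=(X^i,W^i)$. We use the following moment form of Talagrand's inequality (Gin\'e et al.\ \cite{GLZ}, Proposition 3.1). If $Y_1,\dots,Y_N$ are independent centered variables in a separable Hilbert space and $p\ge2$, then, with a universal constant,
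\begin{equation}\label{tal}
\M_p\Big(\sum_iY_i\Big)\le\cc\Big[\M_2\Big(\sum_iY_i\Big)+\sqrt p\sup_{|u|\le1}\Big(\sum_i\E(\langle Y_i,u\rangle^2)\Big)^{1/2}+p\,\M_p\big(\max_i|Y_i|\big)\Big].
\end{equation}
For real variables, the first term is dominated by the second.

\subsection{Proof of Lemma \ref{mom}}
Zakai's inequality \cite{Z} states that, for $r\ge2$ and a progressively measurable $H$,
\begin{equation}\label{zakai}
\M_r\Big(\int_s^tH_udW_u\Big)^2\le r\int_s^t\M_r(|H_u|_{\rm HS})^2du,
\end{equation}
where $|\cdot|_{\rm HS}$ is the Hilbert-Schmidt norm. It holds in any separable Hilbert space, since it follows from H\"older's inequality and It\^o's formula for $|\cdot|^r$, whose Hessian has norm $r(r-1)|\cdot|^{r-2}$.

Let $(\mathcal F_t)$ be the filtration of $(X,W)$, initially enlarged by $\varphi$. Apply \eqref{zakai} to the martingale part of \eqref{sde}, conditionally on $\mathcal F_s$. Gronwall's lemma and Assumption \ref{a1} give, for $s\le t$,
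\begin{equation}\label{gronwall}
\E(|X_t|^r\mid\mathcal F_s)+\E(|b(X_t)|^r\mid\mathcal F_s)\le\cc^r(\sqrt r+|X_s|)^r.
\end{equation}
The bound on $\nu(\varphi)$ in \eqref{m1} is Jensen's inequality. By \eqref{zakai}, Jensen's inequality and \eqref{gronwall} with $s=\ut$,
\begin{align*}
\E(|Z(\varphi)|^r)&\le\frac{\cc^r}\tau\int_{t_0}^T\E\big[|\varphi(X_{\ut})|^r(|b(X_t)|^r+r^{r/2})\big]dt\\
&\le\frac{\cc^r}\tau\int_{t_0}^T\E\big[|\varphi(X_{\ut})|^r(\sqrt r+|X_{\ut}|)^r\big]dt.
\end{align*}
Since $\varphi$ and $X$ are independent, this is \eqref{m1}. By \eqref{gronwall} with $s=0$, we have $\int(\sqrt r+|y|)^rf(y)dy\le(\cc\sqrt r)^r$, which gives \eqref{m2}. By Assumption \ref{a2}, $\sup_y(\sqrt r+|y|)^rf(y)\le(\cc r)^r$, which gives \eqref{m3}. \qed

\subsection{Proof of Proposition \ref{loo}}
Write $G_{i,J}:=\E_{J\cup\{i\}}(G_i)$. For $s\in[0,1]$, let
\[
Q(s):=\sum_Js^{|J|}(1-s)^{N-|J|}\sum_{i\notin J}G_{i,J}=(1-s)\sum_{i=1}^NP_i(s),
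\]
where
\[
P_i(s):=\sum_{J\not\ni i}s^{|J|}(1-s)^{N-1-|J|}G_{i,J}.
\]
Thus $P_i(s)$ is the average of $G_{i,J}$ when each $j\ne i$ is put in $J$ independently with probability $s$. In particular, $P_i(1)=G_i$.

Let $H$ be a function of $\xi_i$ and $(\xi_j)_{j\in S}$, with $i\notin S$ and $|S|\le k$. By independence, $\E_{J\cup\{i\}}(H)$ depends on $J$ only through $J\cap S$. So its average is a polynomial in $s$ of degree at most $k$. It follows that $Q$ is an $\mathbb L^p$-valued polynomial of degree at most $k+1$, and that $Q'(1)=-\sum_iG_i$.

Markov's polynomial inequality (\cite{DL}, Chapter 4) gives $|P'(1)|\le2(k+1)^2\max_{[0,1]}|P|$ for a real polynomial $P$ of degree at most $k+1$. Apply it to the image of $Q$ under each linear form of norm $1$ on $\mathbb L^p$. This yields
\[
\M_p(Q'(1))\le2(k+1)^2\max_{s\in[0,1]}\M_p(Q(s)).
\]
Since $Q(s)$ is a convex combination of the variables $\sum_{i\notin J}G_{i,J}$, we get \eqref{dec}.

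Now fix $J$. Given $(\xi_j)_{j\in J}$, the variables $G_{i,J}$, $i\notin J$, are independent. They are centered because $\E_J(G_{i,J})=\E_J(\E_{-i}(G_i))=0$. Applying \eqref{tal} conditionally,
\[
\M_p\Big(\sum_{i\notin J}G_{i,J}\Big)\le\cc\sqrt p\Big(\sum_{i\notin J}\M_{p/2}(\E_J(G_{i,J}^2))\Big)^{1/2}+\cc p\Big(\sum_{i\notin J}\E(|G_{i,J}|^p)\Big)^{1/p}.
\]
By Jensen's inequality, $\E_J(G_{i,J}^2)\le\E_J(\E_{-i}(G_i^2))$. Conditional expectations are contractions of $\mathbb L^{p/2}$ and of $\mathbb L^p$, so \eqref{ros} follows. \qed

\subsection{Proof of Proposition \ref{fixed}}
We need two lemmas, which also serve for the theorems and are proved at the end of this subsection. A function $Y$ of $(X,W)$ with values in a separable Hilbert space $\HH$ is called \emph{$v$-regular} if
\[
\E(\langle Y,u\rangle^2)\le\cc|u|^2\ \text{ for all }u\in\HH,
\quad\text{and}\quad
\M_r(Y)\le\cc\sqrt{r/v}\ \text{ for all }r\ge2.
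\]
This property is preserved by centering, by adding two such variables, and by linear maps of norm at most $\cc$.

\begin{lemma}\label{reg}
If $v\le V_h$, then $F_h$ and $\Phi_h$ are $v$-regular in $\mathbb L^2(\R^d,dx)$.
\end{lemma}

Let $h$ be admissible and $\ell^2/N\le v\le V_h$. Put $\Lambda:=Nv/\ell^2$ and $k:=\lceil4\ell/(2+\log\Lambda)\rceil$. We agree that the index $i=0$ means that no path is deleted. For $0\le i\le N$, define on $I$
\[
\psi^i:=\widehat b_h^{-i}-b_n,\qquad
S^i:=\frac{\widehat g_h^{-i}-b_n\widehat f_h^{-i}}{f_h},\qquad
\rho^i:=1-\frac{\widehat f_h^{-i}}{f_h},\qquad
\widetilde\psi^i:=S^i\sum_{j=0}^{k-1}(\rho^i)^j.
\]
Functions defined on $I$ are extended by $0$. Finally, let
\[
L_h:=\|\psi^0\|_{f,I}\quad\text{and}\quad R_h^2:=\E(\|S^0\|_{f,I}^2).
\]

\begin{lemma}\label{app}
There is a constant $\cc_0\in(0,1)$ such that, for $p:=\cc_0\ell$ and $N$ large enough, there are events $\Omega(x)$, $x\in I$, with the following properties for all $0\le i\le N$.
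\begin{enumerate}
\item On $\Omega(x)$, we have $|S^i(x)|\le\cc$, $|\rho^i(x)|\le1/2$ and $\psi^i(x)=S^i(x)/(1-\rho^i(x))$.
\item $[\one_{\Omega^c}]_{4p}\le N^{-3}$ and $[S^i]_{4p}+[\widetilde\psi^i]_{4p}\le\cc$.
\item $[\psi^i\one_{\Omega^c}]_{2p}+[\psi^i-\widetilde\psi^i]_{2p}\le\cc N^{-2}$.
\end{enumerate}
\end{lemma}

We now prove the proposition, taking $v=V_h$. By Young's inequality and \eqref{omega},
\[
\|g_h-K_h*(bf)\|_2^2\le\kappa^3\omega_n.
\]
By Lemma \ref{reg}, $\E(\|\widehat g_h-g_h\|_2^2)\le\cc/(NV_h)$. The first claim follows from the bias-variance decomposition.

For the second claim, Lemma \ref{app} gives $L_h\le2\|S^0\|_{f,I}+\|\psi^0\one_{\Omega^c}\|_{f,I}$, and then $\E(L_h^2)\le8R_h^2+\cc N^{-4}$. Moreover,
\begin{equation}\label{eta}
S^0=\frac1N\sum_{i=1}^N\eta^i,\quad\text{where}\quad\eta^i:=\one_I\frac{\Phi_h^i-b_nF_h^i}{f_h}.
\end{equation}
The functions $f$, $b_n$ and $1/f_h$ are bounded on $I$, so $\eta$ is $v$-regular for the norm $\|\cdot\|_{f,I}$. Hence $R_h^2\le\|\E(\eta)\|_{f,I}^2+\cc/(NV_h)$. On $I$,
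\[
\E(\eta)=\frac{K_h*(bf)-bf_h}{f_h}+\frac{g_h-K_h*(bf)}{f_h}+(b-b_n),
\]
and the last two terms have squared norm at most $\cc\omega_n$. The claim follows since $\|\widehat b_h-b\|_{f,I}\le L_h+\sqrt{\omega_n}$. \qed

\subsubsection{Proof of Lemma \ref{reg}}
By the stochastic Fubini theorem, $\Phi_h=Z(\varphi)$, where $\varphi(y)$ maps $a\in\R^d$ to $K_h(\cdot-y)a\in\mathbb L^2$. We have $|\varphi(y)|=\|K_h\|_2\le\kappa V_h^{-1/2}$, so \eqref{m2} gives the bound on the moments. Next, $\langle\Phi_h,u\rangle=Z(w^*)$ with $w(y):=\int K_h(x-y)u(x)dx$. The function $w$ is bounded and $\|w\|_2\le\kappa\|u\|_2$. So \eqref{m3} with $r=2$ gives the other bound. The proof for $F_h$ is the same. \qed

\subsubsection{Proof of Lemma \ref{app}}
Let $Y$ be $F_h(x)$ or a coordinate of $\Phi_h(x)$. By \eqref{m3}, for every integer $j\ge2$,
\[
\E(|Y|^j)\le(\cc j)^j\|K_h\|_j^j\le\cc^jj!\,v^{1-j}.
\]
This is Bernstein's moment condition, with variance and scale parameters $\cc/v$. Hence a centered sum of at most $N$ independent copies of $Y$ has $\mathbb L^r$ norm at most $\cc(\sqrt{rN/v}+r/v)$ for $r\ge2$ (\cite{BLM}, Theorems 2.10 and 2.3). Take $r:=24p\ell=24\cc_0\ell^2$. Then
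\[
[\widehat f_h^{-i}-\E(\widehat f_h^{-i})]_r+[\widehat g_h^{-i}-\E(\widehat g_h^{-i})]_r\le\cc\Big(\sqrt{\frac r{Nv}}+\frac r{Nv}\Big)\le\cc\sqrt{\frac{\cc_0}\Lambda},
\]
where $\cc$ does not depend on $\cc_0$. Also $|\E(\rho^i)|\le1/N$, $1\le\Lambda\le N$ and $|f_h|+|g_h|\le\cc$. So we can fix $\cc_0$ and a constant $\cc_1$ such that, for $N$ large enough, $p\ge2$ and
\[
[\rho^i]_r\le e^{-2}\Lambda^{-1/2},\qquad[S^i]_r+[\widehat g_h^{-i}]_r\le\cc_1.
\]
Define
\[
\Omega(x):=\bigcap_{i=0}^N\big\{|\rho^i(x)|\le e^{-1}\Lambda^{-1/2},\ |S^i(x)|\le e\cc_1\big\}.
\]
On this event, $\widehat f_h^{-i}(x)\ge m/2>1/N$. This proves (1).

By Markov's inequality, $\mathbb P(\Omega(x)^c)\le2(N+1)e^{-r}\le e^{-r/2}=N^{-12p}$ for $N$ large enough. Since $k\le3\ell$, we have $8pk\le r$. H\"older's inequality then gives
\[
[\widetilde\psi^i]_{4p}\le[S^i]_{8p}\Big(1+\sum_{j=1}^{k-1}[\rho^i]_{8pj}^j\Big)\le2\cc_1.
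\]
This proves (2).

Because of the truncation, $|\psi^i|\le N|\widehat g_h^{-i}|+\cc$, so $[\psi^i]_{4p}\le\cc N$. By (2) and H\"older's inequality, $[\psi^i\one_{\Omega^c}]_{2p}+[\widetilde\psi^i\one_{\Omega^c}]_{2p}\le\cc N^{-2}$. On $\Omega(x)$, by the choice of $k$,
\[
|\psi^i(x)-\widetilde\psi^i(x)|=\frac{|S^i(x)||\rho^i(x)|^k}{1-\rho^i(x)}\le\cc e^{-k(2+\log\Lambda)/2}\le\cc N^{-2}.
\]
This proves (3). \qed

\subsection{Proof of Theorem \ref{pco}}
The probabilistic part of the argument is the following lemma, proved in Subsubsection \ref{philb}.

\begin{lemma}\label{hilb}
Let $Y$ and $\widetilde Y$ be centered and $v$-regular in $\HH$, and let $u\in\HH$ and $p\ge2$. Put
\[
\overline Y:=\frac1N\sum_{i=1}^NY^i,\qquad R^2:=\E(|u+\overline Y|^2),\qquad\varepsilon^2:=\frac pN+\frac{p^2(p+\ell)}{N^2v}.
\]
Then:
\begin{enumerate}
\item $\M_p(\langle\overline Y,u\rangle)\le\cc\varepsilon|u|$.
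\item $\M_p\big(N^{-2}\sum_{i\ne j}\langle\widetilde Y^i,Y^j\rangle\big)\le\cc\varepsilon(R+\varepsilon)$.
\item $\M_p(|u+\overline Y|-R)\le\cc\varepsilon$.
\end{enumerate}
\end{lemma}

\subsubsection{Steps of the proof}
Here $|\cdot|$ and $\langle\cdot,\cdot\rangle$ refer to $\mathbb L^2(\delta(x)dx)$. Take $p=2+\lambda$, so that $N^{-1/2}\le\varepsilon\le\cc\varepsilon_N(\lambda)$. Let
\[
Y_h^i:=\Phi_h^i-g_h,\qquad B_h:=g_h-g,\qquad\mathcal L_h:=|B_h+\overline Y_h|=|\widehat g_h-g|,\qquad\mathcal R_h:=\M_2(\mathcal L_h).
\]
By Lemma \ref{reg}, $Y_h$ is $v$-regular for every $h\in\cH\cup\{h_0\}$. Also $|g_h|\le\cc$.

\medskip\noindent\textbf{Step 1.} We decompose the criterion as in \cite{LMR,MR}. It equals $\mathcal L_h^2+\mathcal L_{h_0}^2-2\Psi_h$, where
\[
\Psi_h:=\langle\widehat g_h-g,\widehat g_{h_0}-g\rangle-\frac1{N^2}\sum_i\langle\Phi_h^i,\Phi_{h_0}^i\rangle=\langle\widehat g_h-g,B_{h_0}\rangle+\chi_h
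\]
and
\[
\chi_h:=\langle B_h,\overline Y_{h_0}\rangle+\frac1{N^2}\sum_{i\ne j}\langle Y_{h_0}^i,Y_h^j\rangle-\frac1N\big(\langle g_h,\overline Y_{h_0}\rangle+\langle\overline Y_h,g_{h_0}\rangle+\langle g_h,g_{h_0}\rangle\big).
\]

\noindent\textbf{Step 2.} Since $|B_h|\le\mathcal R_h$, Lemma \ref{hilb} gives
\[
\M_p(\chi_h)\le\cc\varepsilon(\mathcal R_h+\varepsilon)\quad\text{and}\quad\M_p(\mathcal L_h-\mathcal R_h)\le\cc\varepsilon.
\]
By Markov's inequality, outside an event of probability at most $2|\cH|e^{-p}\le|\cH|e^{-\lambda}$, we have $|\chi_h|\le\cc\varepsilon(\mathcal R_h+\varepsilon)$ and $\mathcal R_h\le\mathcal L_h+\cc\varepsilon$ for all $h\in\cH$. In that case,
\[
|\Psi_h|\le a\mathcal L_h+\cc\varepsilon^2\ \text{ for all }h\in\cH,\quad\text{with }a:=|B_{h_0}|+\cc\varepsilon.
\]

\noindent\textbf{Step 3.} For $h\in\cH$, the definition of $\widetilde h$ gives $\mathcal L_{\widetilde h}^2-2\Psi_{\widetilde h}\le\mathcal L_h^2-2\Psi_h$. By Step 2,
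\[
(\mathcal L_{\widetilde h}-a)^2\le(\mathcal L_h+a)^2+\cc\varepsilon^2.
\]
Therefore $\mathcal L_{\widetilde h}\le\mathcal L_h+2|B_{h_0}|+\cc\varepsilon$. The proof for the denominator is identical. \qed

\subsubsection{Proof of Lemma \ref{hilb}}\label{philb}
Let $s^2:=\E(|Y|^2)/N$, so that $R^2=|u|^2+s^2$. With $r=2p+\ell$,
\begin{equation}\label{max}
\mu:=\M_{2p}\big(\max_i|Y^i|\big)\le N^{1/r}\M_r(Y)\le\cc\sqrt{(p+\ell)/v},
\quad\text{hence}\quad\frac{p\mu}N\le\cc\varepsilon.
\end{equation}
For $J\subset\{1,\dots,N\}$, let $\overline Y_J:=N^{-1}\sum_{j\in J}Y^j$. Inequality \eqref{tal}, in $\R$ and in $\HH$, gives
\begin{equation}\label{partial}
\M_p(\langle\overline Y_J,w\rangle)\le\cc\varepsilon|w|\ \text{ for all }w\in\HH,
\quad\text{and}\quad
\M_p(\overline Y_J)\le\cc(s+\varepsilon).
\end{equation}
This proves (1).

Apply \eqref{dec} with $k=1$ and $G_i=N^{-2}\sum_{j\ne i}\langle\widetilde Y^i,Y^j\rangle$. Here
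\[
\sum_{i\notin J}\E_{J\cup\{i\}}(G_i)=\Big\langle\frac1N\sum_{i\notin J}\widetilde Y^i,\overline Y_J\Big\rangle.
\]
The two factors are independent. Use the first bound of \eqref{partial} for $\widetilde Y$, conditionally on $\overline Y_J$, and then the second bound. This gives (2), even with $s$ in place of $R$.

Let $D:=N^{-2}\sum_i|Y^i|^2$, whose mean is $s^2$, and let $z:=\M_p(D-s^2)<\infty$. By symmetrization and the inequalities of Khintchine and Cauchy-Schwarz,
\[
z\le\frac{2\sqrt p}{N^2}\M_p\Big(\Big(\sum_i|Y^i|^4\Big)^{1/2}\Big)\le\frac{2\sqrt p\,\mu}N\M_p(D)^{1/2}\le\cc\varepsilon(s^2+z)^{1/2}.
\]
So $z\le\cc\varepsilon(s+\varepsilon)$. Since
\[
|u+\overline Y|^2-R^2=2\langle\overline Y,u\rangle+\frac1{N^2}\sum_{i\ne j}\langle Y^i,Y^j\rangle+D-s^2,
\]
we obtain $\M_p(|u+\overline Y|^2-R^2)\le\cc\varepsilon(R+\varepsilon)$. If $R\ge\varepsilon$, then (3) follows from $|y-R|\le|y^2-R^2|/R$ for $y\ge0$. If $R<\varepsilon$, it follows from the second bound of \eqref{partial}. \qed

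\begin{remark}\label{den}
The term $\ell$ in $\varepsilon$ is used only in \eqref{max}. Since $\|F_h\|_2\le\kappa v^{-1/2}$ for every path, it is not needed for the denominator. In that case, Theorem \ref{pco} holds with $\log N$ deleted from $\varepsilon_N(\lambda)$.
\end{remark}

\subsection{Proof of Theorem \ref{cv}}
We use Lemma \ref{app} with $v=v_N$, so that $k=k_N$ and $p=\cc_0\ell$. Write $\|\cdot\|:=\|\cdot\|_{f,I}$ and $\varepsilon_0:=\sqrt{\ell/N}\le\alpha_N$. Note that $N^{1/p}$ and $|\cH|^{1/p}$ are at most $e^{q/\cc_0}$. Since $Nv_N\ge\ell^2$, the number $\varepsilon$ of Lemma \ref{hilb} is at most $\cc\varepsilon_0$. The proof has four steps, and $h\in\cH$ is fixed in the first three.

\medskip\noindent\textbf{Step 1.} We first decompose the criterion. For a function $\psi$ vanishing outside $I$ and independent of $\xi_i$, let
\[
\Gamma^i(\psi):=\nu^i(|\psi|^2+2\psi^*b_n)-2Z^i(\psi^*)-\|\psi\|^2.
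\]
Substituting $\one_I\widehat b_h^{-i}=\one_Ib_n+\psi^i$ gives
\begin{equation}\label{cvdec}
\mathrm{CV}(h)=C_N+A_h^2+\Gamma_h,\quad\text{with}\quad
A_h^2:=\frac1N\sum_{i=1}^N\|\psi^i\|^2,\quad
\Gamma_h:=\frac1N\sum_{i=1}^N\Gamma^i(\psi^i).
\end{equation}
The term $C_N:=N^{-1}\sum_i(\nu^i(\one_I|b_n|^2)-2Z^i(\one_Ib_n^*))$ does not depend on $h$.

\medskip\noindent\textbf{Step 2.} We show that, for $0\le i\le N$,
\begin{equation}\label{step2}
\M_p(\|S^i\|-R_h)+\M_p(A_h-L_h)+\M_p((R_h-2L_h)_+)\le\cc\varepsilon_0.
\end{equation}
For $i\ge1$, let $\Delta^i:=N^{-1}(|\Phi_h^i|+|F_h^i|)$. Then $|S^i-S^0|+|\rho^i-\rho^0|\le\cc\Delta^i$ on $I$. By Lemma \ref{reg},
\[
\M_p(\|\Delta^i\|)\le\frac\cc N\sqrt{\frac p{v_N}}\le\cc\varepsilon_0.
\]
By \eqref{eta} and Lemma \ref{hilb}.(3), $\M_p(\|S^0\|-R_h)\le\cc\varepsilon_0$. These two estimates bound the first term of \eqref{step2}.

By Lemma \ref{app}.(1),
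\[
|\psi^i-\psi^0|\le\cc\Delta^i+(|\psi^i|+|\psi^0|)\one_{\Omega^c}.
\]
So $\M_p(\|\psi^i-\psi^0\|)\le\cc\varepsilon_0$ by Lemma \ref{app}.(3). Since $|A_h-L_h|^2\le N^{-1}\sum_i\|\psi^i-\psi^0\|^2$, Minkowski's inequality in $\mathbb L^{p/2}$ bounds the second term.

Lemma \ref{app}.(1) also gives $\|S^0\|\le2L_h+\|S^0\one_{\Omega^c}\|$. Therefore
\[
(R_h-2L_h)_+\le\big|\|S^0\|-R_h\big|+\|S^0\one_{\Omega^c}\|.
\]
By Lemma \ref{app}.(2), $\M_p(\|S^0\one_{\Omega^c}\|)\le\cc N^{-3}$. This bounds the third term.

\medskip\noindent\textbf{Step 3.} We show that
\begin{equation}\label{step3}
\M_p(\Gamma_h)\le\cc\alpha_N(R_h+\alpha_N).
\end{equation}
Let $\psi$ and $\psi'$ vanish outside $I$ and be functions of $(\xi_j)_{j\ne i}$. By \eqref{m2} and the Cauchy-Schwarz inequality,
\[
\M_p(\Gamma^i(\psi)-\Gamma^i(\psi'))\le\cc(\sqrt p+[\psi]_{2p}+[\psi']_{2p})[\psi-\psi']_{2p}.
\]
Put $G_i:=\Gamma^i(\widetilde\psi^i)$. Apply this bound to the pairs $(\psi^i,\widetilde\psi^i)$ and $(\widetilde\psi^i,0)$. With Lemma \ref{app}.(2,3), we get
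\begin{equation}\label{replace}
\M_p\Big(\Gamma_h-\frac1N\sum_iG_i\Big)\le\frac{\cc\sqrt p}{N^2}
\quad\text{and}\quad\M_p(G_i)\le\cc\sqrt p.
\end{equation}

Let us check the hypotheses of Proposition \ref{loo}. The function $\widetilde\psi^i$ depends only on $(\xi_j)_{j\ne i}$. So the identities $\E(\nu(\varphi))=\int\varphi f$ and $\E(Z(\varphi))=\int\varphi b_nf$ give $\E_{-i}(G_i)=0$. Both $S^i$ and $\rho^i$ are sums of terms which involve at most one path. Hence $\widetilde\psi^i$ is a finite sum of terms which involve at most $k$ paths, and each of these terms has finite $[\cdot]_r$ for all $r$, by \eqref{m2}. Since $\Gamma^i$ is quadratic, $G_i$ is a finite sum of integrable variables, each a function of $\xi_i$ and of at most $2k$ other $\xi_j$'s.

Now apply \eqref{m1} with $r=2$, conditionally on $(\xi_j)_{j\ne i}$. Since $|y|$ and $|b_n(y)|$ are bounded on $I$,
\[
\E_{-i}(G_i^2)\le\cc\int_I(|\widetilde\psi^i|^2+|\widetilde\psi^i|^4)f.
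\]
On $\Omega(x)$, we have $|\widetilde\psi^i(x)|\le2|S^i(x)|\le\cc$. So, by \eqref{step2} and Lemma \ref{app}.(2),
\[
\M_p\big(\E_{-i}(G_i^2)^{1/2}\big)\le\cc\M_p(\|S^i\|)+\cc\big([\widetilde\psi^i]_{2p}+[\widetilde\psi^i]_{4p}^2\big)[\one_{\Omega^c}]_{2p}\le\cc(R_h+\varepsilon_0).
\]
Inequality \eqref{ros}, with $2k$ in place of $k$, now gives
\[
\M_p\Big(\frac1N\sum_iG_i\Big)\le\cc k^2\Big(\varepsilon_0(R_h+\varepsilon_0)+\frac{\ell^{3/2}}N\Big)\le\cc\alpha_N(R_h+\alpha_N).
\]
Together with \eqref{replace}, this proves \eqref{step3}.

\medskip\noindent\textbf{Step 4.} Define the random variable
\[
a:=\alpha_N+\max_{h\in\cH}\Big\{\frac{|\Gamma_h|}{R_h+\alpha_N}+|A_h-L_h|+(R_h-2L_h)_+\Big\}.
\]
By Steps 2 and 3, $\M_p(a)\le\alpha_N+\cc|\cH|^{1/p}\alpha_N\le\cc\alpha_N$. For every $h\in\cH$,
\begin{equation}\label{final}
|A_h-L_h|\le a,\qquad R_h\le2L_h+a,\qquad|\Gamma_h|\le a(R_h+a)\le2aA_h+4a^2.
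\end{equation}
By \eqref{cvdec}, the inequality $\mathrm{CV}(\widehat h)\le\mathrm{CV}(h)$ then implies
\[
(A_{\widehat h}-a)^2\le(A_h+a)^2+8a^2.
\]
So $A_{\widehat h}\le A_h+5a$ for every $h\in\cH$, and
\begin{equation}\label{gap}
0\le L_{\widehat h}-\min_{h\in\cH}L_h\le7a.
\end{equation}
This proves \eqref{main}. By \eqref{omega}, replacing $b_n$ by $b$ changes each loss by at most $\sqrt{\omega_n}$. Assertion (1) then follows from Markov's inequality. Assertion (2) follows from $(x+y)^2\le(1+\vartheta)x^2+2y^2/\vartheta$ and $p\ge2$. \qed

\subsection{Proof of Corollary \ref{opt}}
We first bound $R_h$ from below. By \eqref{eta} and $f_h\le\kappa^2$,
\[
NR_h^2\ge\E(\|\eta\|_{f,I}^2)\ge\kappa^{-4}\,\E(\|U_h+D_h\|_{f,I}^2),
\]
where
\[
U_h(x):=\frac1\tau\int_{t_0}^TK_h(x-X_t)\sigma(X_t)dW_t,\qquad
D_h(x):=\frac1\tau\int_{t_0}^TK_h(x-X_t)(b(X_t)-b(x))dt.
\]
Write $hz:=(h_1z_1,\dots,h_dz_d)$. By It\^o's isometry and Jensen's inequality,
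\begin{align*}
V_h\E(\|U_h\|_{f,I}^2)&=\frac1\tau\int K(z)^2\int_I(|\sigma|_{\rm HS}^2f)(x-hz)f(x)\,dxdz,\\
V_h\E(\|D_h\|_{f,I}^2)&\le\int K(z)^2\int_I|b(x-hz)-b(x)|^2f(x-hz)f(x)\,dxdz.
\end{align*}
The functions $f$, $bf$, $|b|^2f$ and $|\sigma|_{\rm HS}^2f$ are integrable, $b$ and $f$ are bounded on $I$, and translations are continuous in $\mathbb L^1$. So, as $|h|\to0$, the first expression tends to $\tau^{-1}\|K\|_2^2\int_I|\sigma|_{\rm HS}^2f^2>0$. Expanding the square shows that the second one tends to $0$. Hence $NV_hR_h^2$ is bounded away from $0$ on $\cH$ for large $N$. Since $\alpha_N^2\le\cc\ell^5/N$, we get $\min_{h\in\cH}R_h/\alpha_N\to\infty$.

By \eqref{final}, $2\min_hL_h\ge\min_hR_h-a$. Moreover, $\M_2(a)\le\cc\alpha_N$ and $\mathbb P(a>\cc e^{2/\cc_0}\alpha_N)\le N^{-2}$. By the Borel-Cantelli lemma, $a=O(\alpha_N)$ almost surely. Therefore $a/\min_hL_h\to0$ almost surely, and $\M_2(a)/\M_2(\min_hL_h)\to0$. Both limits now follow from \eqref{gap}. \qed

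\end{document}
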